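\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hx}{\hat x}
\newcommand{\hS}{\hat S}
\newcommand{\heta}{\hat\eta}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\title[Liftability and sharp tails]{Liftability of expanding stationary measures and sharp tails of return times}
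\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an ergodic stationary measure of a random $C^{1+\alpha}$ map lifts to a random Gibbs-Markov-Young structure if and only if all its Lyapunov exponents are positive. The noise may be large, the critical set may be degenerate, and neither transitivity nor absolute continuity is assumed. For absolutely continuous measures we bound the tail of the return time by a large deviation probability divided by $n$, plus an exponentially small term. For local diffeomorphisms it follows that correlations of order $n^{-\beta}$ yield tails of order $n^{-\beta-1}$. This exponent is optimal, and it improves the best previous one by a full power even for a single map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Gibbs-Markov-Young (GMY) structure} is an induced map with full branches, uniform expansion and bounded distortion. Young~\cite{Y99} showed that the statistics of the invariant measure obtained from such a structure are governed by the tail of its return time. In particular, in the mixing case, tails of order $n^{-\beta-1}$ give correlations of order $n^{-\beta}$, a rate which is optimal by \cite{G04,S02}. Two converse questions arise. The first is the \emph{liftability problem}: which measures come from a GMY structure? The second is whether the tail can be recovered from the statistics of the measure.

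For a single map with a nondegenerate critical set, Alves, Dias and Luzzatto~\cite{ADL13} lifted absolutely continuous measures with positive Lyapunov exponents, and Pinheiro~\cite{P11,P18} lifted expanding measures that need not be absolutely continuous. Dobbs~\cite{D14} allowed flat critical points in dimension one. For random maps, Alves, Dias and Vilarinho~\cite{ADV19}, building on~\cite{AV13}, lifted expanding absolutely continuous ergodic stationary (\emph{aces}) measures of small perturbations of a $C^2$ local diffeomorphism all of whose iterates are transitive. More recently, Lamb, Tenaglia and Turaev~\cite{LTT25} obtained random towers with exponential tails for noise that need not be small. They require diffusive noise, nondegenerate critical sets, and a negative average for $\log\|Df^{-1}\|$ in a single step.

On the second question, Alves, Freitas, Luzzatto and Vaienti~\cite{AFLV11} showed, for an expanding absolutely continuous measure of a local diffeomorphism, that correlations of order $n^{-\beta}$ imply tails of order $n^{-\beta+1}$. They also treated nondegenerate critical sets. Bunimovich and Su~\cite{BS23} improved the tail to $n^{-\beta}$. This is one power short of a converse to Young's theorem, and Alves, Matias and Melbourne~\cite[Section~1]{AMM26} record it as the best result available.

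In this paper we address both questions for random maps. Theorem~\ref{t.lift} says that an ergodic measure is liftable if and only if it is expanding. Its only hypothesis is the logarithmic integrability of a local $C^{1+\alpha}$ norm. Theorem~\ref{t.aces} adds that, for an aces measure, the branches cover the inducing ball up to a Lebesgue null set and the lift has a positive H\"older density. Together they remove from the liftability theorem of~\cite{ADV19} the smallness of the noise, the transitivity, the local invertibility and the $C^2$ regularity.

Theorem~\ref{t.tail} estimates the tail of the same structure. It gives tails of order $n^{-\beta-1}$ from correlations of order $n^{-\beta}$ for random local diffeomorphisms, with an arbitrarily small loss in the exponent when there are critical points (Corollary~\ref{c.poly}). For a single local diffeomorphism this is an exact converse to Young's theorem (Corollary~\ref{c.equiv}). It also gives exponential tails for diffusive noise with possibly degenerate critical sets (Corollary~\ref{c.diff}).

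We do not select the branches inductively, as is done in \cite{ADL13,ADV19}. We accept every contracting inverse branch whose intermediate images miss the boundary of the inducing ball. The induced map is then a first return map in the natural extension of an iterate, and Kac's formula provides the lift. Several ingredients are borrowed. Natural extensions are used to build induced maps in \cite{D14,CS17}, and Kac's formula is related to liftability in~\cite{P18}. Choosing a boundary by averaging, so that backward orbits approach it slowly, is a device of Ledrappier and Strelcyn~\cite{LS82}. Hyperbolic times come from \cite{A00,ABV00}. Proposition~\ref{p.exp} is a random counterpart of an estimate of Gou\"ezel~\cite{G06}, proved here differently, with the moment argument of Khas'minskii~\cite{Kh59}. The route from correlations to tails through large deviations is that of \cite{M09,AFLV11}. The extra power of $n$ comes from the observation that one long excursion produces a large deviation in a number of time windows proportional to~$n$.

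Section~\ref{s.main} contains the definitions and statements. In Section~\ref{s.nue} we obtain contracting inverse branches from the positivity of the exponents, and in Section~\ref{s.gmy} we assemble them into a GMY structure. Theorems~\ref{t.lift} and~\ref{t.aces} are proved in Section~\ref{s.lift}, Theorem~\ref{t.tail} in Section~\ref{s.tail}, and the corollaries in Section~\ref{s.cor}.

\section{Setting and main results}\label{s.main}

\subsection{Random maps}
Let $M$ be a compact Riemannian manifold of dimension $d$ without boundary, and let $\leb$ be its normalized volume. We scale the metric so that the convexity radius exceeds $1$. To compare derivatives at different points, we embed $M$ isometrically in a Euclidean space and extend each derivative by zero on the normal space. Inverses, determinants and singular values always refer to the tangent spaces. Fix $0<\alpha\le1$.

Let $(T,\theta)$ be a standard Borel probability space and let $(t,x)\mapsto f_t(x)$ be a Borel map from $T\times M$ to $M$. We assume that each $f_t$ is $C^1$ outside a closed set $\Sigma_t$, possibly empty, and that $\{(t,x):x\in\Sigma_t\}$ is Borel. We fix a Borel function $\ell\colon T\times M\to[1,\infty]$ such that, whenever $\ell=\ell(t,x)$ is finite, the ball $B(x,1/\ell)$ is disjoint from $\Sigma_t$ and
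\begin{equation}\label{e.ell}
\|Df_t(y)\|\le\ell,\qquad \|Df_t(y)-Df_t(z)\|\le\ell\dist(y,z)^\alpha\qquad\text{for } y,z\in B(x,1/\ell).
\end{equation}
Nothing is assumed about the set where $Df_t$ is not invertible.

Write $\w=(\w_0,\w_1,\dots)$ for the points of $\Omega=T^\NN$, and put $\PP=\theta^\NN$ and $m=\PP\times\leb$. Let $\sigma$ be the shift on $\Omega$, and set
\[
f^n_\w=f_{\w_{n-1}}\circ\dots\circ f_{\w_0},\qquad S(\w,x)=(\sigma\w,f_{\w_0}(x)).
\]
Functions on $T\times M$ are regarded as functions of $(\w_0,x)$. An ergodic $S$-invariant probability measure $\eta$ is called \emph{regular} if $\log\ell\in L^1(\eta)$. If the maps are globally $C^{1+\alpha}$ and $\int\log^+\|f_t\|_{C^{1+\alpha}}\,d\theta<\infty$, then $\ell$ can be chosen so that every ergodic $\eta$ with marginal $\PP$ is regular. Singularities of power type are also allowed, as long as $\log\dist(x,\Sigma_t)$ is integrable.

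For regular $\eta$, the multiplicative ergodic theorem (see~\cite{R79}) shows that almost everywhere the limits $\lim_n\frac1n\log\|Df_\w^n(x)v\|$ exist in $[-\infty,\infty)$ for all $v\ne0$. Their values, the \emph{Lyapunov exponents}, are almost everywhere constant and are the growth rates of the singular values of $Df^n_\w(x)$. Let $\chi$ be the smallest one. We call $\eta$ \emph{expanding} if $\chi>0$.

A probability measure $\mu$ on $M$ is \emph{stationary} if $\PP\times\mu$ is $S$-invariant. It is called ergodic, regular, expanding or liftable when $\PP\times\mu$ is.

\subsection{Random GMY structures and liftability}

\begin{Definition}\label{d.gmy}
A \emph{random GMY structure} on an open ball $\Delta$ of radius at most $1$ is given by a measurable function $R\colon\Omega\times\Delta\to\{1,2,\dots,\infty\}$ and constants $0<\kappa<1$ and $K>0$ such that the following holds for every $\w$, where $R_\w=R(\w,\cdot)$ and $F_\w=f_\w^{R_\w}$.
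\begin{enumerate}
\item The set $\{R_\w<\infty\}$ is the union of a countable family $\mathcal P_\w$ of disjoint open sets, on each of which $R_\w$ is constant.
\item The elements of $\mathcal P_\w$ with $R_\w=n$ depend only on $\w_0,\dots,\w_{n-1}$.
\item $F_\w$ maps each $U\in\mathcal P_\w$ diffeomorphically onto $\Delta$, and for $x,y\in U$
\[
\|DF_\w(x)^{-1}\|\le\kappa,\qquad \log\left|\frac{\det DF_\w(x)}{\det DF_\w(y)}\right|\le K\dist(F_\w(x),F_\w(y))^\alpha .
\]
\end{enumerate}
The structure is \emph{full} if $R$ is finite $m$-almost everywhere on $\Omega\times\Delta$.
\end{Definition}

We say that $\eta$ is \emph{liftable} if there are a random GMY structure and a finite $S^R$-invariant measure $\nu\ne0$ on $\Omega\times\Delta$, the \emph{lift}, such that $R\in L^1(\nu)$ and
\begin{equation}\label{e.lift}
\eta=\frac1{\int R\,d\nu}\sum_{j\ge0}S^j_*\big(\nu|\{R>j\}\big).
\end{equation}

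\begin{maintheorem}\label{t.lift}
A regular ergodic $S$-invariant probability measure is liftable if and only if it is expanding.
\end{maintheorem}

The theorem applies in particular to stationary measures, singular or not. The measure need not be a product, so stationary noise that is not independent is covered as well.

\begin{maintheorem}\label{t.aces}
Every regular expanding aces measure lifts to a full random GMY structure, with a lift of the form $\nu=\PP\times(h\leb|\Delta)$, where $\log h$ is $\alpha$-H\"older on $\Delta$. In particular, $R\in L^1(m)$.
\end{maintheorem}

For $C^2$ maps and $\alpha=1$, a full structure is a random GMY structure in the sense of~\cite{ADV19}. The two-sided form of the lift used there is recovered in Remark~\ref{r.two}. We work with one noise law at a time, and $\Delta$ depends on the measure. We do not address the choice of a common ball for a family of small perturbations, which is part of the existence statement in~\cite{ADV19}.

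\subsection{Tails of return times}
For $N\ge1$ and $L>0$ define
\[
\Gamma(t,x)=\log\ell(t,x)+\log^+\|Df_t(x)^{-1}\|,\qquad a_N(\w,x)=\log\|Df^N_\w(x)^{-1}\|,
\]
\begin{equation}\label{e.psi}
b_N=\frac4\alpha\Big(\log(2N)+\sum_{j=0}^{N-1}\Gamma\circ S^j\Big),\qquad \psi=\max\{a_N,\;b_N-L\}.
\end{equation}
These functions are set equal to $+\infty$ where a derivative involved is undefined or not invertible. Note that $-L\le\psi\le b_N$. If $\Gamma$ is bounded and $L$ is large, then $\psi$ is simply $a_N$.

\begin{maintheorem}\label{t.tail}
Let $\mu$ be a regular expanding aces measure. For every large $N$, and every $L$ large enough in terms of $N$, there is an $S^N$-ergodic component $\eta'$ of $\PP\times\mu$ with $\int\psi\,d\eta'<-\frac9{10}\chi N$, and the structure in Theorem~\ref{t.aces} can be chosen so that, for some $C,\gamma>0$ and all $n\ge1$,
\begin{equation}\label{e.tail}
m\{R>Nn\}\le Ce^{-\gamma n}+\frac Cn\,\eta'\bigg\{\frac1n\sum_{j=0}^{n-1}\psi\circ S^{Nj}>-\frac34\chi N\bigg\}.
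\end{equation}
\end{maintheorem}

\subsubsection{Polynomial mixing}
Given $\beta>0$ and $0<\vartheta\le1$, consider the condition that there is $C>0$ with
\begin{equation}\label{e.cor}
\left|\iint\varphi(x)\,v(f^n_\w(x))\,d\mu(x)\,d\PP(\w)-\int\varphi\,d\mu\int v\,d\mu\right|\le C\|\varphi\|_{C^\vartheta}\|v\|_\infty\,n^{-\beta}
\end{equation}
for all $\varphi\in C^\vartheta(M)$, $v\in L^\infty(\mu)$ and $n\ge1$.

\begin{maincorollary}\label{c.poly}
Assume that $\sup_t\|f_t\|_{C^{1+\alpha}}<\infty$, and let $\mu$ be an expanding aces measure.
\begin{enumerate}
\item If $\|Df_t(x)^{-1}\|$ is bounded and \eqref{e.cor} holds for some $\vartheta$, then $\mu$ lifts to a full random GMY structure with $m\{R>n\}=O(n^{-\beta-1})$.
\item If $\|Df_t(x)^{-1}\|^s\in L^1(\theta\times\mu)$ for some $s>0$ and \eqref{e.cor} holds for every $\vartheta$, then $\mu$ lifts to a full random GMY structure with $m\{R>n\}=O(n^{-\beta-1+\ep})$ for every $\ep>0$.
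\end{enumerate}
\end{maincorollary}

When $T$ is a point we obtain an equivalence. To pass from a structure back to H\"older observables one needs the usual control of intermediate iterates:
\begin{equation}\label{e.inter}
\dist(f^j(x),f^j(y))\le C\dist(F(x),F(y))\quad\text{for } x,y\in U\in\mathcal P,\ 0\le j\le R(U).
\end{equation}

\begin{maincorollary}\label{c.equiv}
Let $\mu$ be a mixing expanding absolutely continuous invariant probability measure of a $C^{1+\alpha}$ local diffeomorphism $f$ of $M$, and let $\beta>0$ and $0<\vartheta\le1$. Then \eqref{e.cor} holds if and only if $\mu$ lifts to a full GMY structure satisfying \eqref{e.inter} and $\leb\{R>n\}=O(n^{-\beta-1})$.
\end{maincorollary}

\subsubsection{Diffusive noise}

\begin{maincorollary}\label{c.diff}
Assume that there are $C_0,s>0$ such that $\int e^{s\Gamma}dm<\infty$ and $\theta\{t:f_t(x)\in A\}\le C_0\leb(A)$ for all $x\in M$ and all Borel sets $A$. Then every expanding ergodic stationary measure lifts to a full random GMY structure for which $m\{R>n\}$ decays exponentially.
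\end{maincorollary}

For example, the hypotheses hold for $f_t=f+t$ on a torus when $\theta$ has a bounded density, $f$ is $C^{1+\alpha}$ and some negative power of $|\det Df|$ is integrable. This includes every real analytic $f$ whose Jacobian is not identically zero. In contrast with~\cite{LTT25}, the critical set is subject only to a moment condition, and only the Lyapunov exponents have to be positive. Near singularities, the regularity assumed in~\cite{LTT25} is phrased differently from \eqref{e.ell}, so the two settings are not nested there.

\section{Non-uniform expansion and inverse branches}\label{s.nue}

Throughout Sections~\ref{s.nue} and~\ref{s.gmy}, $\eta$ is a regular expanding ergodic $S$-invariant probability measure.

\subsection{Choice of an iterate}
Fix $C_M\ge1$ such that for $x\in M$, $0<r\le1/2$ and $0<s\le1$,
\begin{equation}\label{e.vol}
\leb B(x,r)\ge r^d/C_M,\qquad \leb\{p:|\dist(p,x)-r|\le sr\}\le C_Msr^d .
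\end{equation}
Given $N$, put
\[
c=\chi N/2,\qquad\lambda=2e^{-c}.
\]

\begin{Lemma}\label{l.N}
For every large $N$ we have
\begin{equation}\label{e.lambda}
\lambda\le\frac14,\qquad 3C_M^2\sum_{k\ge1}\lambda^{k/2}\le\frac12,
\end{equation}
and for every sufficiently large $L\ge2c$ there is an $S^N$-ergodic component $\eta'\ll\eta$ with $\int(\psi+2c)^+d\eta'<c/10$. In particular, $\int\psi\,d\eta'<-\frac9{10}\chi N$.
\end{Lemma}

\begin{proof}
Since $\lambda\to0$ as $N\to\infty$, \eqref{e.lambda} holds for large $N$. The positive part of $\log|\det Df_t(x)|$ is integrable, so by Birkhoff's theorem the integral of this function is the sum of the exponents, which is positive. Hence the function is integrable. The inequality $\|A^{-1}\|\le\|A\|^{d-1}/|\det A|$ now gives $\Gamma\in L^1(\eta)$, and so $a_N,b_N\in L^1(\eta)$.

The sequence $(a_N)$ is subadditive, and by Kingman's theorem $a_N/N\to-\chi$ in $L^1(\eta)$. Thus $\int(a_N+2c)^+d\eta<c/10$ for large $N$. As $L\to\infty$, the function $\psi$ decreases to $a_N$, so $\int(\psi+2c)^+d\eta<c/10$ for large $L$. Finally, $\eta$ is the average of at most $N$ ergodic components for $S^N$, and one of them satisfies the same inequality.
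\end{proof}

Fix such $N$, $L$ and $\eta'$. From now on time is counted in blocks of $N$ steps. Let $W=T^N$ and identify $\Omega$ with $W^\NN$. For $w=(t_0,\dots,t_{N-1})\in W$, put
\[
g_w=f_{t_{N-1}}\circ\dots\circ f_{t_0},\qquad J_w=\log|\det Dg_w|.
\]
Let $\Sigma_w$ be the set of points whose $j$-th iterate lies in $\Sigma_{t_j}$ for some $0\le j<N$. It is closed, and $g_w$ is $C^1$ outside it.

We realize the natural extension of $(S^N,\eta')$ as the shift $\hS$ on the space of orbits
\[
\hx=(w_j,x_j)_{j\in\ZZ},\qquad x_{j+1}=g_{w_j}(x_j).
\]
Its invariant measure $\heta$ is ergodic, and $\pi(\hx)=((w_j)_{j\ge0},x_0)$ sends $\heta$ to $\eta'$. Let $\mu'$ be the law of $x_0$, and write $\psi_j=\psi(w_j,x_j)$. For $-\infty\le i\le j$, the \emph{segment} $[i,j]$ of an orbit consists of its points $x_i,\dots,x_j$ and its \emph{word} $w_i,\dots,w_{j-1}$. A segment of finite length $n=j-i$ is determined by its word and its first point. We may therefore regard sets of such segments as subsets of $\Omega\times M$.

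\subsection{Contracting chains}
Set
\[
\delta=e^{-L}<1/2,\qquad D_0=d\,e^{\alpha L},\qquad K=D_0/(1-\lambda^\alpha).
\]

\begin{Definition}
Let $B$ be an open ball of radius at most $\delta$ containing $x_j$. A \emph{chain over $B$} for the segment $[i,j]$ is a sequence of $C^1$ maps $\phi_k\colon B\to M$, $0\le k\le j-i$, such that $\phi_0$ is the inclusion and for $k\ge1$:
\begin{enumerate}
\item[(c1)] $\phi_k(B)\cap\Sigma_{w_{j-k}}=\emptyset$, $\ g_{w_{j-k}}\circ\phi_k=\phi_{k-1}$ and $\phi_k(x_j)=x_{j-k}$;
\item[(c2)] $\|D\phi_k\|\le\lambda^k$;
\item[(c3)] $J_{w_{j-k}}\circ\phi_k$ is $\alpha$-H\"older with constant $D_0\lambda^{\alpha k}$.
\end{enumerate}
For $y\in B$, the segment with the same word and with points $\phi_k(y)$ is the \emph{companion} ending at $y$. It has the same chain.
\end{Definition}

Each $\phi_k$ is a diffeomorphism onto an open set, and it is $\lambda^k$-Lipschitz because $B$ is convex. A chain can be restricted to a smaller ball containing $x_j$, or truncated to a segment $[i',j]$ with $i'>i$. We shall use three further properties.

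\smallskip\noindent\emph{Uniqueness.} A segment has at most one chain over a given ball. Indeed, $g_{w_{j-k}}$ is a local diffeomorphism at each point of $\phi_k(B)$. If two chains agree at step $k-1$, the set where they agree at step $k$ is therefore open, closed and nonempty. Consequently, for a given word of length $n$ and a given ball $B$, distinct chains have disjoint images $\phi_n(B)$, and there are countably many of them.

\smallskip\noindent\emph{Concatenation.} Suppose that $[j,l]$ has a chain $(\phi_k)$ over $B$, that $[i,j]$ has a chain $(\xi_k)$ over $B'$, and that $\phi_{l-j}(B)\subset B'$. Then setting $\phi_{l-j+k}=\xi_k\circ\phi_{l-j}$ gives a chain over $B$ for $[i,l]$. Conditions (c2) and (c3) hold because $\phi_{l-j}$ is $\lambda^{l-j}$-Lipschitz.

\smallskip\noindent\emph{Distortion.} Summing (c3) over $k$, we get
\begin{equation}\label{e.dist}
|\det D\phi_n(y)|\le e^{K\dist(y,z)^\alpha}|\det D\phi_n(z)|\le e^K|\det D\phi_n(z)|\qquad\text{for } y,z\in B.
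\end{equation}

\begin{Remark}
The sets of segments defined below by the existence of chains are Borel. The function $\dist(x,\Sigma_w)$ is Borel, since the sets $\Sigma_w$ are the compact sections of a Borel set. All our conditions on a finite chain can then be tested on a countable dense subset of the ball, so they define a Borel set of pairs (segment, chain). By uniqueness this set projects injectively to the segments, and the Lusin--Souslin theorem applies. Balls with a variable centre are parametrized by the exponential map and a Borel choice of frames. An infinite segment has a chain exactly when all its finite truncations do.
\end{Remark}

\subsection{Hyperbolic times}

\begin{Lemma}\label{l.step}
If $b=b_N(w,x)$ is finite, there is a $C^1$ map $\iota\colon B(g_w(x),e^{-b})\to M\setminus\Sigma_w$ with $g_w\circ\iota=\mathrm{id}$ and $\iota(g_w(x))=x$, such that $\|D\iota\|\le2e^{a_N(w,x)}$ and $J_w\circ\iota$ is $\alpha$-H\"older with constant $d\,e^{\alpha b}$.
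\end{Lemma}

\begin{proof}
Let $y_0=x$, $y_{j+1}=f_{t_j}(y_j)$ and $\ell_j=\ell(t_j,y_j)$. Put
\[
\ell_*=N\prod_{j<N}\ell_j^2,\qquad A=\prod_{j<N}\max\{1,\|Df_{t_j}(y_j)^{-1}\|\},\qquad\varrho=(2\ell_*A)^{-1/\alpha}.
\]
By \eqref{e.psi},
\begin{equation}\label{e.b}
2A/\varrho\le(2\ell_*A)^{2/\alpha}\le e^b.
\end{equation}
Since $\varrho\le1/\ell_*$, the $j$-th iterate of $B(x,\varrho)$ lies in $B(y_j,1/\ell_j)$ for each $j<N$. The chain rule and \eqref{e.ell} show that $Dg_w$ is $\alpha$-H\"older with constant $\ell_*$ on $B(x,\varrho)$. On this ball each singular value of $Dg_w$ thus differs from its value at $x$ by at most $\ell_*\varrho^\alpha=1/(2A)$. The smallest singular value at $x$ is $e^{-a_N(w,x)}\ge1/A$. Hence on $B(x,\varrho)$ we have
\[
\|(Dg_w)^{-1}\|\le2e^{a_N(w,x)}\le2A,
\]
and $J_w$, which is the sum of the logarithms of the singular values, is $\alpha$-H\"older with constant $2dA\ell_*$.

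A geodesic of length less than $\varrho/(2A)$ issuing from $g_w(x)$ lifts under $g_w$ to a curve issuing from $x$, because the lift stays in a compact subset of $B(x,\varrho)$. These lifts depend continuously on the geodesic, so by \eqref{e.b} they define an inverse branch $\iota$ on $B(g_w(x),e^{-b})$. It is $2A$-Lipschitz. The H\"older constant of $J_w\circ\iota$ is therefore at most $2dA\ell_*(2A)^\alpha=d(2A/\varrho)^\alpha\le d\,e^{\alpha b}$.
\end{proof}

We call the segment $[i,j]$ \emph{hyperbolic} if $\psi_{j-1}+\dots+\psi_{j-k}\le-ck$ for all $1\le k\le j-i$. The second term in the definition of $\psi$ takes the place of the usual slow recurrence condition.

\begin{Proposition}\label{p.hyp}
A hyperbolic segment $[i,j]$ has a chain over $B(x_j,\delta)$.
\end{Proposition}

\begin{proof}
Take $j=0$ and $B=B(x_0,\delta)$. We construct $\phi_k$ by induction, with
\begin{equation}\label{e.ind}
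\|D\phi_k\|\le2^k\exp(\psi_{-1}+\dots+\psi_{-k})\le\lambda^k.
\end{equation}
Suppose that $\phi_{k-1}$ has been constructed, and let $b=b_N(w_{-k},x_{-k})$. Since $b\le\psi_{-k}+L$,
\begin{equation}\label{e.ind2}
e^b\sup\|D\phi_{k-1}\|\le e^L\lambda^k.
\end{equation}
As $\delta=e^{-L}$, this gives $\phi_{k-1}(B)\subset B(x_{-k+1},e^{-b})$. Define $\phi_k=\iota\circ\phi_{k-1}$, where $\iota$ is given by Lemma~\ref{l.step} at $(w_{-k},x_{-k})$. Then (c1) holds, \eqref{e.ind} follows from $a_N\le\psi$, and (c3) follows from \eqref{e.ind2}.
\end{proof}

Let $\mathcal H$ be the set of orbits for which $(-\infty,0]$ is hyperbolic. It contains every orbit for which all the averages $\frac1k\sum_{i=1}^k(\psi_{-i}+2c)^+$ are at most $c$. By Lemma~\ref{l.N} and the maximal ergodic inequality for $\hS^{-1}$,
\begin{equation}\label{e.H}
\heta(\mathcal H)\ge9/10.
\end{equation}

\section{From inverse branches to GMY}\label{s.gmy}

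\subsection{The inducing domain}
Put $r=\delta/3$. For $p\in M$ and $k\ge1$ consider the annulus
\[
A_k(p)=\{x:|\dist(x,p)-r|\le3r\lambda^k\}.
\]

\begin{Lemma}\label{l.p}
There is $p\in M$ such that
\[
\sum_{k\ge1}\lambda^{-k/2}\mu'(A_k(p))<\heta\big(\mathcal H\cap\{x_0\in B(p,r)\}\big).
\]
\end{Lemma}

\begin{proof}
Integrate both sides in $p$ with respect to $\leb$. By Fubini's theorem, \eqref{e.vol} and \eqref{e.lambda}, the left side gives at most $3C_Mr^d\sum_k\lambda^{k/2}\le r^d/(2C_M)$. By \eqref{e.vol} and \eqref{e.H}, the right side gives at least $9r^d/(10C_M)$.
\end{proof}

Fix such a $p$, and write $\Delta=B(p,r)$, $s\Delta=B(p,sr)$ and $A_k=A_k(p)$. In particular,
\begin{equation}\label{e.ann}
\mu'(A_k)\le\lambda^{k/2}\qquad\text{for all }k\ge1.
\end{equation}

\begin{Definition}
A segment $[i,j]$ is \emph{Markov} if $x_j\in\Delta$ and the segment has a chain over $2\Delta$ with $\phi_k(\Delta)\cap\partial\Delta=\emptyset$ for all $k$. We denote by $G$ the set of orbits for which $(-\infty,0]$ is Markov.
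\end{Definition}

We do not require that $x_i\in\Delta$. Truncations of a Markov segment are Markov, and so are its companions ending in $\Delta$.

\begin{Lemma}\label{l.G}
We have $\heta(G)>0$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l.p} and the invariance of $\heta$, there is a set of positive measure of orbits $\hx\in\mathcal H$ with $x_0\in\Delta$ and $x_{-k}\notin A_k$ for all $k\ge1$. For such an orbit $2\Delta\subset B(x_0,\delta)$, so $(-\infty,0]$ has a chain over $2\Delta$ by Proposition~\ref{p.hyp}. The set $\phi_k(\Delta)$ lies within distance $2r\lambda^k$ of $x_{-k}$, and hence misses $\partial\Delta$.
\end{proof}

\begin{Lemma}\label{l.cat}
Let $i<j<l$, and let $[i,j]$ and $[j,l]$ be Markov, with chains $(\xi_k)$ and $(\phi_k)$ respectively. Then $\phi_{l-j}(\Delta)\subset\Delta$, and $[i,l]$ is Markov with the concatenated chain.
\end{Lemma}

\begin{proof}
The connected set $\phi_{l-j}(\Delta)$ contains $x_j\in\Delta$ and misses $\partial\Delta$, so it lies in $\Delta$. Moreover, $\phi_{l-j}(2\Delta)\subset B(x_j,3r\lambda)\subset2\Delta$, so the chains can be concatenated. Finally, $\xi_k(\phi_{l-j}(\Delta))\subset\xi_k(\Delta)$ misses $\partial\Delta$.
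\end{proof}

\subsection{The partition}
For $(\w,x)\in\Omega\times\Delta$, consider the forward orbit with $x_0=x$ and define
\[
\tau(\w,x)=\inf\{n\ge1:[0,n]\text{ is Markov}\},\qquad R=N\tau.
\]

\begin{Proposition}\label{p.gmy}
The function $R$ defines a random GMY structure on $\Delta$.
\end{Proposition}

\begin{proof}
Fix $\w$. Suppose that $\tau(\w,x)=n<\infty$, let $(\phi_k)$ be the chain of $[0,n]$, and put $U=\phi_n(\Delta)$. This connected open set contains $x$ and misses $\partial\Delta$, so $U\subset\Delta$. Since companions are Markov, $\tau(\w,\cdot)\le n$ on $U$.

Suppose that $\tau(\w,x')=k<n$ for some $x'\in U$. On the orbit of $x'$, the segment $[0,k]$ is Markov with some chain $(\xi_i)$, and $[k,n]$ is Markov with the truncation of $(\phi_i)$. By Lemma~\ref{l.cat} and uniqueness, $\phi_{n-k}(\Delta)\subset\Delta$ and $\phi_n=\xi_k\circ\phi_{n-k}$. Hence $x\in\xi_k(\Delta)$ and $\tau(\w,x)\le k$, a contradiction. So $\tau(\w,\cdot)=n$ on $U$.

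Let $\mathcal P_\w$ be the family of all these sets $U$. Two of them with different values of $n$ are disjoint by what we have just proved. Two with the same $n$ are disjoint or equal by uniqueness. Whether $\tau=n$ depends only on the segment $[0,n]$, which gives item (2) of Definition~\ref{d.gmy}. As $F_\w|U=\phi_n^{-1}$, item (3) follows from (c2) and \eqref{e.dist}, with $\kappa=\lambda$.
\end{proof}

\section{Liftability}\label{s.lift}

\subsection{The induced measure}

\begin{proof}[Proof of Theorem~\ref{t.lift}]
Let $\eta$ be expanding, and consider the structure just built. Let $\hx\in G$ and $n\ge1$. If $\hS^n\hx\in G$, then $[0,n]$ is Markov by truncation, and the converse holds by Lemma~\ref{l.cat}. Therefore
\begin{equation}\label{e.first}
\tau\circ\pi\text{ is the first return time to $G$ under $\hS$.}
\end{equation}
We also write $\tau$ for $\tau\circ\pi$, and we set
\[
\nu=\pi_*(\heta|G).
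\]
This measure is nonzero by Lemma~\ref{l.G}. It is $S^R$-invariant because first return maps preserve the restricted measure. Since $\hS$ is invertible and ergodic, the sets $\hS^j(G\cap\{\tau>j\})$, $j\ge0$, form a partition modulo a null set. Projecting by $\pi$ gives $\int\tau\,d\nu=1$ and $\sum_{j\ge0}S^{Nj}_*(\nu|\{\tau>j\})=\eta'$. Hence $\int R\,d\nu=N$ and
\[
\sum_{j\ge0}S^j_*\big(\nu|\{R>j\}\big)=\sum_{i=0}^{N-1}S^i_*\eta'.
\]
The right side is $S$-invariant, has mass $N$, and is absolutely continuous with respect to the ergodic measure $\eta$. So it equals $N\eta$, which proves \eqref{e.lift}.

Conversely, let $\eta$ have a lift $\nu$ to some structure. By \eqref{e.lift}, $\nu\ll\eta$. By Birkhoff's theorem, the successive return times $R_k$ of $\nu$-almost every point are finite and $R_k/k$ has a finite limit. Since $\|Df_\w^{R_k}(x)v\|\ge\kappa^{-k}\|v\|$ for all $v$, all Lyapunov exponents are positive on a set of positive $\eta$-measure. Thus $\chi>0$.
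\end{proof}

\subsection{Absolutely continuous stationary measures}
From now on $\eta=\PP\times\mu$, where $\mu$ is a regular expanding aces measure. For independent noise, every $S^N$-invariant set coincides modulo $\eta$ with a set of the form $\Omega\times A$; see \cite[Chapter~I]{Ki86} or \cite[Section~3]{ADV19}. Hence $\eta'=\PP\times\mu'$ and $\mu'=\rho\leb$ for some density $\rho$. Under $\heta$, the sequence $(w_j)_{j\ge0}$ is then independent of the segment $(-\infty,0]$.

\begin{proof}[Proof of Theorem~\ref{t.aces}]
By this independence, $\nu=\PP\times(h\leb|\Delta)$, where $h$ is the density of the law of $x_0$ under $\heta|G$. For $u\in L^1(\leb)$ and $y\in\Delta$ define
\[
\mathcal L_nu(y)=\int_{W^n}\sum_{\phi}u(\phi_n(y))\,|\det D\phi_n(y)|\,d\theta^{Nn},
\]
where the sum runs over the chains of the Markov segments with the given word. Their images are disjoint, so $\|\mathcal L_nu\|_1\le\|u\|_1$. By a change of variables, $\mathcal L_n\rho$ is the density of $x_0$ on the set of orbits for which $[-n,0]$ is Markov. These sets decrease to $G$, so $\mathcal L_n\rho\to h$ in $L^1$.

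If $u$ is continuous and positive on $M$, then (c2) and \eqref{e.dist} give
\[
\mathcal L_nu(y)\le e^{K\dist(y,z)^\alpha+\ep_n(u)}\mathcal L_nu(z)\qquad\text{for } y,z\in\Delta,
\]
with $\ep_n(u)\to0$ as $n\to\infty$. Choose such functions $u_i\to\rho$ in $L^1$, and then $n_i\to\infty$ with $\ep_{n_i}(u_i)\to0$. We have $\mathcal L_{n_i}u_i\to h$ in $L^1$, and almost everywhere along a subsequence. Therefore $h(y)\le e^{K\dist(y,z)^\alpha}h(z)$ for $y,z$ in a subset of $\Delta$ of full measure. As $\int h\,d\leb=\heta(G)>0$, the density $h$ has a positive version whose logarithm is $\alpha$-H\"older. In particular,
\begin{equation}\label{e.equiv}
C^{-1}m\le\nu\le Cm\quad\text{on }\Omega\times\Delta
\end{equation}
for some $C>0$. Since $R\in L^1(\nu)$, it follows that $R\in L^1(m)$ and that the structure is full.
\end{proof}

\begin{Remark}\label{r.two}
Let $\bar\nu$ be the image of $\heta|G$ under the map $\hx\mapsto((w_j)_{j\in\ZZ},x_0)\in T^\ZZ\times\Delta$. By \eqref{e.first} it is invariant under the two-sided induced map. Repeat the proof above, integrating only over words whose last $k$ letters lie in a given Borel set $V\subset W^k$. The limiting density has integral at most $\theta^{Nk}(V)$, and so it is bounded by $e^K\theta^{Nk}(V)/\leb(\Delta)$. It follows that $\bar\nu\le e^K\leb(\Delta)^{-1}\,\theta^\ZZ\times\leb$. Thus $\bar\nu$ disintegrates over $\theta^\ZZ$ into measures with uniformly bounded densities, as in~\cite{ADV19}.
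\end{Remark}

\section{Tails of the return times}\label{s.tail}

We keep the assumptions and notation of the last subsection. Let $\Lambda$ be the set of orbits for which $(-\infty,0]$ has a chain over $B(x_0,r)$, and note that $G\subset\Lambda$. Let $Y$ be the support of the law of $x_0$ under $\heta|\Lambda$, and let $Y^+$ be its open $r/4$-neighbourhood. After discarding an invariant null set, we may assume that $x_j\in Y$ whenever $\hS^j\hx\in\Lambda$. Put $G^\circ=G\cap\{x_0\in\frac12\Delta\}$.

\subsection{Measure estimates for segments}

\begin{Lemma}\label{l.dom}
There are $C>0$ and integers $q_1,\dots,q_l\ge1$ such that, for every Borel set $E\subset\Omega\times Y^+$,
\[
m(E)\le C\sum_{i=1}^l\heta\big(G^\circ\cap\hS^{-q_i}\pi^{-1}E\big).
\]
\end{Lemma}

\begin{proof}
Since $Y$ is compact, $Y^+$ is covered by finitely many balls $B=B(y,r/2)$ with $y\in Y$. It suffices to treat $E\subset\Omega\times B$. The set $\Lambda\cap\{x_0\in B\}$ has positive measure, and its orbits have an infinite chain over $B\subset B(x_0,r)$. By \eqref{e.equiv}, $\mu'(\frac14\Delta)>0$. By ergodicity there is thus $q\ge1$ such that $x_{-q}\in\frac14\Delta$ for a positive measure set of these orbits. For them, $\phi_q(B)\subset B(x_{-q},r\lambda^q)\subset\frac12\Delta$.

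Let $U$ be the set of segments $[0,q]$ having a chain over $B$ with $\phi_q(B)\subset\frac12\Delta$. We have shown that $\eta'(U)>0$, so $m(U)>0$. The set $U$ contains all companions of its elements. By \eqref{e.dist}, the law of $x_q$ under $m|U$ therefore has density at least $e^{-K}m(U)/\leb(B)$ on $B$. The noise after time $q$ is independent of the segment $[0,q]$, so $m(E)\le C\,m(U\cap S^{-Nq}E)$. As $U\subset\Omega\times\frac12\Delta$, the conclusion follows from \eqref{e.equiv}.
\end{proof}

We call a segment $[0,n]$, $n\ge1$, \emph{large} if $x_0\in Y$ and it has a chain over $B(x_n,r)$. Its \emph{neighbours} are its companions ending in $B(x_n,r/4)$. They start in $Y^+$.

\begin{Lemma}\label{l.prod}
There is $C_1>0$ with the following property. For $1\le i\le k$, let $E_i$ be a Borel set of large segments of length $n_i$, and let $E_i^+$ be a Borel set of segments of length $n_i$ containing all their neighbours. Put $j_0=0$ and $j_i=n_1+\dots+n_i$. Then
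\[
m\big\{[j_{i-1},j_i]\in E_i\text{ for all }1\le i\le k\big\}\le\prod_{i=1}^kC_1\,m(E_i^+).
\]
\end{Lemma}

\begin{proof}
Fix $i$, a word of length $n=n_i$, and $y\in M$. Consider the segments in $E_i$ with this word that end at $y$. The images $\phi_n(B(y,r/4))$ under their chains are disjoint and lie in the section of $E_i^+$ at this word. By \eqref{e.dist}, the sum of $|\det D\phi_n(y)|$ over these segments is at most $C_1$ times the volume of that section, where $C_1=e^KC_M(4/r)^d$. This sum, integrated over the word, is the density at $y$ of the law of $x_n$ under $m|E_i$. So that law is at most $C_1m(E_i^+)\leb$.

The words of consecutive segments are independent. By induction on $i$, the law of $x_{j_i}$, restricted to the event that the first $i$ segments lie in $E_1,\dots,E_i$, is at most $\prod_{s\le i}C_1m(E_s^+)$ times $\leb$. Take $i=k$ and evaluate on $M$.
\end{proof}

\begin{Lemma}\label{l.sum}
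Let $Q\ge1$, and let $E(n)$ be the set of large segments $[0,n]$ such that no segment $[0,u]$ with $Q\le u\le n$ is Markov. There are Borel sets $E^+(n)$, containing the neighbours of all elements of $E(n)$, such that $\sum_nm(E^+(n))<\infty$.
\end{Lemma}

\begin{proof}
Let $E^+(n)$ be the set of segments $[0,n]$ starting in $Y^+$ for which there is no $u$ with $Q\le u\le n$ such that $[0,u]$ is Markov and ends in $\frac12\Delta$.

Take a segment in $E(n)$, with points $x_j$ and chain $(\phi_k)$, and a neighbour with points $x'_j$. If the neighbour is not in $E^+(n)$, then for some $Q\le u\le n$ its segment $[0,u]$ is Markov, with chain $(\xi_k)$, and $x'_u\in\frac12\Delta$. The set $\phi_{n-u}(B(x_n,r/4))$ contains $x_u$ and $x'_u$ and has diameter at most $r/2$, so it lies in $\Delta$. By concatenation and uniqueness, $\phi_n=\xi_u\circ\phi_{n-u}$ on $B(x_n,r/4)$. Thus $x_0=\xi_u(x_u)$ with $x_u\in\Delta$, and the original segment $[0,u]$ is Markov. This contradiction shows that $E^+(n)$ contains all neighbours.

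Let $\tau^\circ$ be the first return time to $G^\circ$, and let $q\ge1$ and $n\ge Q$. An orbit in $G^\circ\cap\hS^{-q}\pi^{-1}E^+(n)$ does not visit $G^\circ$ at any time $q+u$ with $Q\le u\le n$, since $[q,q+u]$ would then be Markov by truncation. At its last visit to $G^\circ$ in $[0,q+Q)$ we therefore have $\tau^\circ>n-Q$. Hence
\[
\heta\big(G^\circ\cap\hS^{-q}\pi^{-1}E^+(n)\big)\le(q+Q)\,\heta\big(G^\circ\cap\{\tau^\circ>n-Q\}\big).
\]
This is summable in $n$ by Kac's formula, and Lemma~\ref{l.dom} completes the proof.
\end{proof}

\subsection{Excursions with many visits to $\Lambda$}

\begin{Proposition}\label{p.exp}
For every $\zeta>0$ there are $C,\gamma>0$ such that, for all $n\ge1$,
\[
\heta\big\{\hx\in G:\ \tau>n\text{ and }\#\{1\le j\le n:\hS^j\hx\in\Lambda\}\ge\zeta n\big\}\le Ce^{-\gamma n}.
\]
\end{Proposition}

\begin{proof}
Let $Q\ge1$ be an integer, to be chosen below, and let $\hx\in G\cap\{\tau>n\}$. A time $0\le j\le n$ with $\hS^j\hx\in\Lambda$ is called \emph{free} if no segment $[j,u]$ with $j+Q\le u\le n$ is Markov, and \emph{blocked} otherwise. It suffices to bound the measures of two events: there are at least $\zeta n/2$ blocked times, or there are at least $\zeta n/2$ free times in $[1,n]$.

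\smallskip\noindent\emph{Blocked times.}
Call an interval $[t,u]\subset[0,n]$ with integer endpoints an \emph{obstruction} if
\[
u-t\ge Q,\qquad\hS^u\hx\in\Lambda,\qquad|\dist(x_t,p)-r|\le2r\lambda^{u-t}.
\]
Every blocked time $j$ lies in an obstruction. Indeed, let $[j,u]$ be Markov with $j+Q\le u\le n$. Its chain satisfies $\phi_{u-j}(2\Delta)\subset B(x_j,3r\lambda)\subset B(x_j,r)$. Since $\hS^j\hx\in\Lambda$, concatenation extends it to a chain over $2\Delta$ for $(-\infty,u]$. In particular, $\hS^u\hx\in\Lambda$. The segment $[0,u]$ is not Markov, because $1\le u<\tau$. So $\phi_{u-t}(\Delta)$ meets $\partial\Delta$ for some $0\le t<j$, and $[t,u]$ is an obstruction containing $j$.

Suppose that there are at least $\zeta n/2$ blocked times. Take a minimal family of obstructions covering them, ordered from left to right. The odd-numbered intervals are pairwise disjoint, and so are the even-numbered ones. One of these two families covers at least $\zeta n/4$ integers. We thus obtain obstructions $[t_i,u_i]$, $1\le i\le k$, with $u_i<t_{i+1}$, whose lengths $s_i=u_i-t_i$ satisfy
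\[
s_i\ge Q,\qquad s_1+\dots+s_k\ge\zeta n/8.
\]

Fix the numbers $t_i$ and $s_i$, and put $u_0=0$. Each segment $[u_{i-1},u_i]$ is large. Its neighbours start in $Y^+$, and at time $t_i$ they are within $r\lambda^{s_i}/4$ of $x_{t_i}$, hence in $A_{s_i}$. By Lemma~\ref{l.dom}, the invariance of $\heta$ and \eqref{e.ann}, the set of segments with these two properties has $m$-measure at most $Cl\lambda^{s_i/2}$. By Lemma~\ref{l.prod} and \eqref{e.equiv}, the orbits in $G$ having these $k$ obstructions have measure at most $C\prod_iC_2\lambda^{s_i/2}$, where $C$ and $C_2$ do not depend on $Q$. We now sum over all sets $\{t_i\}\subset\{0,\dots,n-1\}$ and all admissible lengths. The first event has measure at most
\[
C\lambda^{\zeta n/32}\sum_{k=0}^n\binom nk\Big(C_2\sum_{s\ge Q}\lambda^{s/4}\Big)^k
=C\lambda^{\zeta n/32}\Big(1+C_2\sum_{s\ge Q}\lambda^{s/4}\Big)^n.
\]
We fix $Q$ so large that this decays exponentially in $n$.

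\smallskip\noindent\emph{Free times.}
Let $Z$ be the number of free times in $[1,n]$. The time $0$ is free, since $\tau>n$. If $0=j_0<j_1<\dots<j_k$ are free, then each segment $[j_{i-1},j_i]$ belongs to the set $E(j_i-j_{i-1})$ of Lemma~\ref{l.sum}. Put $C_3=1+C_1\sum_sm(E^+(s))$, which is finite. Summing the bound of Lemma~\ref{l.prod} over $j_1,\dots,j_k$ and using \eqref{e.equiv}, we get
\[
\int_{G\cap\{\tau>n\}}\binom Zk\,d\heta\le C\,C_3^k\qquad\text{for all }k\ge0.
\]
Multiplying by $(2C_3)^{-k}$ and summing over $k$ gives
\[
\int_{G\cap\{\tau>n\}}\Big(1+\frac1{2C_3}\Big)^Zd\heta\le2C.
\]
By Markov's inequality, the second event also has exponentially small measure.
\end{proof}

\subsection{Excursions with weak expansion}

\begin{proof}[Proof of Theorem~\ref{t.tail}]
Put $\zeta=c/(4L)\le1/8$ and $n'=n-\lfloor\zeta n\rfloor$, and consider
\[
\mathcal B=\Big\{\hx\in G:\ \tau>n,\ \ \sum_{j=0}^{n'-1}\psi_j>-\tfrac54cn\Big\}.
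\]

For $\hx\in G\cap\{\tau>n\}$ outside $\mathcal B$ we use the argument of Pliss's lemma. The sums $\sum_{i=0}^{j-1}(\psi_i+c)$ start at $0$, decrease by at most $L$ at each step, and are at most $-cn/4$ when $j=n'$. So they reach a new minimum at no fewer than $\zeta n$ times $j\in[1,n']$. For each such $j$ the segment $[0,j]$ is hyperbolic. By Proposition~\ref{p.hyp} it has a chain over $B(x_j,r)$, and $\phi_j(B(x_j,r))\subset B(x_0,r)\subset2\Delta$. Since $\hx\in G$, concatenation gives $\hS^j\hx\in\Lambda$. Proposition~\ref{p.exp} now yields
\begin{equation}\label{e.split}
\heta(G\cap\{\tau>n\})\le Ce^{-\gamma n}+\heta(\mathcal B).
\end{equation}

Let $\hx\in\mathcal B$ and $0\le i\le\lfloor\zeta n\rfloor$. The window $[-i,n-i)$ consists of $[0,n')$ and $\lfloor\zeta n\rfloor$ other times. As $\psi\ge-L$,
\[
\sum_{j=-i}^{n-i-1}\psi_j>-\tfrac54cn-L\zeta n=-\tfrac34\chi Nn.
\]
Hence each set $\hS^{-i}\mathcal B$, $0\le i\le\lfloor\zeta n\rfloor$, is contained in $\{\sum_{j=0}^{n-1}\psi_j>-\frac34\chi Nn\}$. These sets are pairwise disjoint, because by \eqref{e.first} a point of $\mathcal B$ does not return to $G$ within $n$ steps. There are more than $\zeta n$ of them, so
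\[
\zeta n\,\heta(\mathcal B)\le\eta'\bigg\{\frac1n\sum_{j=0}^{n-1}\psi\circ S^{Nj}>-\frac34\chi N\bigg\}.
\]
Together with \eqref{e.split} and \eqref{e.equiv}, this proves \eqref{e.tail}.
\end{proof}

\section{Large deviations and rates}\label{s.cor}

We fix $N$, $L$ and $\eta'$ as in Theorem~\ref{t.tail}, denote by $\mathcal D_n$ the event on the right side of \eqref{e.tail}, and put $\ep_0=\chi N/20$. Then
\begin{equation}\label{e.gap}
\int\psi\,d\eta'+3\ep_0<-\tfrac34\chi N.
\end{equation}

\subsection{Polynomial rates}
We use the following theorem of Melbourne~\cite{M09}; for the dependence on the observable, see also \cite[Section~2]{AFLV11}.

\begin{Theorem}\label{t.mel}
Let $\mathcal S$ be an ergodic transformation preserving a probability measure $P$, and let $\beta>0$ and $q>\max\{1,\beta\}$. Suppose that $\|\varphi\|_\infty\le B$ and
\[
\left|\int\varphi\,(V\circ\mathcal S^n)\,dP-\int\varphi\,dP\int V\,dP\right|\le B\|V\|_\infty n^{-\beta}
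\]
for all $V\in L^\infty(P)$ and $n\ge1$. Then, for all $\ep>0$ and $n\ge1$,
\[
P\bigg\{\Big|\frac1n\sum_{j=0}^{n-1}\varphi\circ\mathcal S^j-\int\varphi\,dP\Big|>\ep\bigg\}\le C_{\beta,q}\,(B/\ep)^{2q}\,n^{-\beta}.
\]
\end{Theorem}

\begin{proof}[Proof of Corollary~\ref{c.poly}]
We take $\ell$ constant, so that $\mu$ is regular. If $\Omega\times A$ is $S^N$-invariant, then \eqref{e.cor} with $v=1_A$ gives $\int_A\varphi\,d\mu=\mu(A)\int\varphi\,d\mu$ for all H\"older $\varphi$. So $\mu(A)\in\{0,1\}$, and $\eta'=\eta$. For $V\in L^\infty(\eta)$, we may take $v=\int V(\w,\cdot)\,d\PP(\w)$ in \eqref{e.cor}. By the independence of the noise, this shows that Theorem~\ref{t.mel} applies to $(S^N,\eta)$ and any $\varphi\in C^\vartheta(M)$, with $B=C\|\varphi\|_{C^\vartheta}$.

(1) Here $\psi$ is bounded and $\varphi(x)=\int\psi(w,x)\,d\theta^N(w)$ is continuous. By \eqref{e.gap}, on $\mathcal D_n$ at least one of the inequalities
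\begin{equation}\label{e.two}
\frac1n\sum_{j=0}^{n-1}\big(\psi_j-\varphi(x_j)\big)>\ep_0,\qquad\frac1n\sum_{j=0}^{n-1}\varphi(x_j)>\int\varphi\,d\mu+2\ep_0
\end{equation}
holds. The terms $\psi_j-\varphi(x_j)$ are bounded martingale differences, so the first event has exponentially small measure by the Azuma--Hoeffding inequality. For the second, approximate $\varphi$ uniformly within $\ep_0/2$ by a smooth function and apply Theorem~\ref{t.mel}. We get $\eta(\mathcal D_n)=O(n^{-\beta})$, and Theorem~\ref{t.tail} gives the result.

(2) Since $\psi\le b_N$, H\"older's inequality gives $\int e^{s'\psi}d\eta<\infty$ for some $s'>0$. Let $n\ge2$ and $H=(\beta+1)(\log n)/s'$. Outside a set of measure $O(n^{-\beta})$ we have $\psi_j\le H$ for all $0\le j<n$. We may therefore use \eqref{e.two} with $\psi$ replaced by $\min\{\psi,H\}$, also in the definition of $\varphi$. The martingale differences are now $O(\log n)$, so the measure of the first event decays faster than any power of~$n$.

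The smallest singular values of $Df_t$ and $Dg_w$ are $\alpha$-H\"older, uniformly in $t$ and $w$. Hence $\min\{a_N,H\}$ and $\min\{\Gamma\circ S^j,H+L\}$, $0\le j<N$, are $\alpha$-H\"older in $x$ with constant $O(e^H)$. Truncating $a_N$ and the terms $\Gamma\circ S^j$ at these levels does not change $\min\{\psi,H\}$. So $\varphi$ has $\alpha$-H\"older constant $O(e^H)$, while $\|\varphi\|_\infty=O(\log n)$. By interpolation, $\|\varphi\|_{C^\vartheta}=O(e^{H\vartheta/\alpha}\log n)$ for $\vartheta\le\alpha$. Given $\ep>0$, we choose $\vartheta$ small enough that Theorem~\ref{t.mel} bounds the second event by $O(n^{-\beta+\ep})$. We conclude by Theorem~\ref{t.tail}, noting that the structure does not depend on $\ep$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.equiv}]
If \eqref{e.cor} holds, apply Corollary~\ref{c.poly}(1). Property \eqref{e.inter} holds for multiples of $N$ by (c2), and then for all $j$ because $f$ is Lipschitz.

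The converse is Young's theorem \cite[Theorem~3]{Y99}: on an aperiodic tower with tails $O(n^{-\beta-1})$, the correlations of a function that is Lipschitz for a separation time metric against a bounded function $v$ are $O(\|v\|_\infty n^{-\beta})$. Let $q$ be the greatest common divisor of the values of $R$. We apply this theorem to the tower for $f^q$ with return time $R/q$. The lift $\nu\ll\mu$ is the absolutely continuous invariant measure of $F$, up to a constant factor. So the invariant probability measure of the tower projects to an $f^q$-invariant measure that is absolutely continuous with respect to $\mu$. By mixing, this projection is $\mu$. By \eqref{e.inter} and the expansion of $F$, H\"older functions on $M$ lift to Lipschitz functions on the tower. We obtain the bound $C_\varphi\|v\|_\infty n^{-\beta}$ along multiples of $q$, and then for all $n$ on replacing $v$ by $v\circ f^i$, $0\le i<q$. By the uniform boundedness principle, we may take $C_\varphi=C\|\varphi\|_{C^\vartheta}$.
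\end{proof}

\subsection{Exponential rates}

\begin{proof}[Proof of Corollary~\ref{c.diff}]
Every stationary measure is at most $C_0\leb$, so an ergodic one is a regular aces measure. By Theorem~\ref{t.tail}, it suffices to show that $\eta'(\mathcal D_n)$ decays exponentially.

Let $m'$ be the restriction of $m$ to $\Omega\times\{\rho>0\}$, so that $m'\ll\eta'$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by $x_0,w_0,\dots,w_{j-1}$. Under $\eta'$, the conditional law of $x_j$ given $\mathcal F_{j-1}$ is at most $C_0\leb$ and is almost surely carried by $\{\rho>0\}$. Hence, for $V\ge0$ and $j\ge1$,
\begin{equation}\label{e.cond}
\mathbb E_{\eta'}\big[V\circ S^{Nj}\mid\mathcal F_{j-1}\big]\le C_0\int V\,dm'.
\end{equation}

We have $S^j_*m\le C_0m$ for $j\ge1$, and $|\psi|\le L+b_N$. By H\"older's inequality, there is $s'>0$ with $\sup_{j\ge0}\int e^{s'|\psi_j|}dm<\infty$. Put $\bar\psi=\int\psi\,d\eta'$ and $\Psi_k=\psi_0+\dots+\psi_{k-1}$. The averages $\Psi_k/k$ are bounded in $L^2(m')$ and converge $m'$-almost everywhere to $\bar\psi$, so they converge in $L^1(m')$. Fix $k$ with $C_0\int|\Psi_k-k\bar\psi|\,dm'\le k\ep_0$, and set
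\[
V_j=\Psi_k\circ S^{Nj}-k(\bar\psi+2\ep_0),\qquad j\ge1.
\]
By \eqref{e.cond}, given $\mathcal F_{j-1}$ the variable $V_j$ has mean at most $-k\ep_0$, and $|V_j|$ has a uniformly bounded exponential moment. Taylor's formula gives $s_1>0$ and $\kappa_1<1$ such that
\[
\mathbb E_{\eta'}\big[e^{s_1V_j}\mid\mathcal F_{j-1}\big]\le\kappa_1\qquad\text{for all }j\ge1.
\]

The variable $V_j$ is $\mathcal F_{j+k}$-measurable, so this bound can be iterated along indices spaced $2k$ apart. Consider the variables $V_{1+ik}$ with $i\ge0$ and $1+(i+1)k\le n$. By Markov's inequality, their sum over even $i$ and their sum over odd $i$ are both nonpositive outside a set of exponentially small measure. These blocks cover all but at most $k$ of the terms of $\Psi_n$. The sum of the remaining terms exceeds $\ep_0n/2$ with exponentially small probability. For large $n$ we conclude that $\Psi_n\le n(\bar\psi+3\ep_0)$ outside a set of exponentially small measure. By \eqref{e.gap}, that set contains $\mathcal D_n$.
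\end{proof}

\end{document}
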